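\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hol}{{\sf Hol}}
\newcommand{\Aut}{{\sf Aut}}
\newcommand{\id}{{\sf id}}
\newcommand{\ev}{{\sf ev}}
\newcommand{\diam}{{\sf diam}\,}
\newcommand{\So}{\mathcal S}
\newcommand{\Ol}{\mathcal O}
\def\Re{{\sf Re}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A Riemann mapping theorem]{A Riemann mapping theorem for taut manifolds via holomorphic semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

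\begin{abstract}
Let $D$ be a taut complex manifold of dimension $N$ with a base point. We prove that every based holomorphic map from a bordered Riemann surface to $D$ can be holomorphically contracted if and only if $D$ is an increasing union of spirallike domains centered at the base point. In this case $D$ is Stein, biholomorphic to a Runge domain of $\C^N$, and diffeomorphic to $\R^{2N}$. For strongly pseudoconvex domains these three conclusions hold without a base point. We also show that semigroups retract every pointed taut manifold onto a unique rigid core.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a connected complex manifold of dimension $N$. One says that $D$ is {\sl taut} if Montel's theorem holds for it: each sequence of holomorphic maps from the unit disc $\D$ to $D$ has a subsequence which converges locally uniformly or is compactly divergent. Complete hyperbolic manifolds are taut, and so are bounded convex domains and bounded pseudoconvex domains with $C^1$ boundary. A {\sl semigroup} on $D$ is a continuous family $(\phi_t)_{t\geq 0}$ of holomorphic self-maps with $\phi_0=\id$ and $\phi_{s+t}=\phi_s\circ\phi_t$. It is the forward flow of a holomorphic vector field, its {\sl generator}. If a semigroup on a taut manifold fixes a point, then its orbits accumulate on a holomorphic retract, the {\sl limit manifold} (see \cite{A, A2, RS}).

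In one variable the theory of semigroups rests on the Riemann mapping theorem. Abate and Bracci \cite{AB}, in their work on common boundary fixed points, single out the absence of such a theorem as the reason why the one-variable methods do not carry over. They replace those methods by restricting self-maps to complex geodesics and by studying limit manifolds. Here we proceed in the opposite direction, and use these two devices to obtain a mapping theorem in every dimension from semigroups.

The first difficulty is to find the right hypothesis. Topological contractibility says little about the complex structure: Zaidenberg and Lin \cite{ZL} found contractible bounded domains of holomorphy whose identity map cannot be joined to a constant through holomorphic self-maps (see also \cite{G} on holomorphic contractibility). The known substitutes for Riemann's theorem start from additional structure, such as a non-compact automorphism group \cite{Wo}, a spherical boundary \cite{CJ}, convexity \cite{Le}, or an injective self-map attracting everything to a point \cite{RR}. Closest to our conclusion are the results on the union problem \cite{FS}, and in particular the theorem of Arosio, Bracci and Wold \cite{ABW} that an increasing union of pseudoconvex starlike domains, each Runge in the next, embeds in $\C^N$. Related approximation theorems for spirallike domains are in \cite{H, CG, F3}. In these results the model domains, or the contracting maps, are part of the data.

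We shall only assume a holomorphic version of simple connectivity, in which complex curves play the role of loops. A {\sl curve} in $D$ is a continuous map $u\colon R\to D$, holomorphic in the interior, where $R$ is a compact connected Riemann surface with non-empty smooth boundary. Given $o\in D$, the curve is {\sl based} if an interior point $r\in R$ is marked and $u(r)=o$. Homotopies of curves are always taken through curves defined on the same $R$, and homotopies of based curves keep the value $o$ at $r$. We say that $(D,o)$ is {\sl holomorphically simply connected} if every based curve is homotopic to the constant one.

Recall that a domain $\Omega\subset\C^N$ containing $0$ is {\sl spirallike} if $e^{-tA}\Omega\subset\Omega$ for all $t\geq0$, for some matrix $A$ whose eigenvalues have positive real part. Our main result, whose proof is completed in Section \ref{Smain}, is the following.

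\begin{theorem}\label{main}
Let $D$ be a taut manifold of dimension $N\geq 1$ and let $o\in D$. The following are equivalent:
\begin{enumerate}
\item $(D,o)$ is holomorphically simply connected;
\item there are submanifolds $D=M_0\supset M_1\supset\dots\supset M_m=\{o\}$, with $m\leq N$, such that $M_j$ is the limit manifold of a semigroup on $M_{j-1}$ fixing $o$;
\item $D$ is an increasing union of open sets, each biholomorphic to a bounded spirallike domain by a map sending $o$ to $0$.
\end{enumerate}
If they hold, then $D$ is Stein, biholomorphic to a Runge domain of $\C^N$, and diffeomorphic to $\R^{2N}$.
\end{theorem}

Condition (1) mentions no function, vector field or self-map on $D$; all of these have to be constructed. It holds in particular when the identity can be joined to a constant through holomorphic self-maps fixing $o$, and as far as we know the theorem is new already in that case. For $N=1$ the only example is the disc. We show at the end of the paper that tautness and the base point cannot be dropped, and that $D$ need not itself be biholomorphic to a spirallike domain. For strongly pseudoconvex domains, however, the embedding does not require a base point:

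\begin{theorem}\label{spc}
Let $D$ be a relatively compact strongly pseudoconvex domain with $C^2$ boundary in a Stein manifold of dimension $N$. Suppose that every curve in $D$ is homotopic to a constant one. Then $D$ is biholomorphic to a Runge domain of $\C^N$ and diffeomorphic to $\R^{2N}$. In particular, this is so if $D$ is holomorphically contractible.
\end{theorem}

The method applies to arbitrary taut manifolds. For holomorphic maps $f,g$ between two pointed manifolds, preserving base points, write $f\sim g$ if $f\circ u$ and $g\circ u$ are homotopic for every based curve $u$. Two pointed manifolds are {\sl weakly homotopy equivalent} if there are such maps $f$ and $g$ between them, in opposite directions, with $g\circ f\sim\id$ and $f\circ g\sim \id$. A pointed manifold is {\sl rigid} if every self-map $h\sim\id$ is an automorphism.

\begin{theorem}\label{core}
Let $(D,o)$ be a pointed taut manifold of dimension $N$. Then $(D,o)$ is weakly homotopy equivalent to a rigid pointed taut manifold $(C,o)$, its {\sl core}, which is unique up to biholomorphism. The core is obtained from $D$ by passing at most $N$ times to the limit manifold of a semigroup fixing $o$. Moreover, $D$ is Stein if and only if $C$ is Stein.
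\end{theorem}

The key step is in Section \ref{Scurves}. We fill $D$ with nodal curves made of local complex geodesics, smooth the nodes, and show that homotopies of the resulting curves produce in the limit holomorphic self-maps of $D$. In Section \ref{Ssemi} we turn these self-maps into semigroups. In Section \ref{Sstein} we show that the Stein property passes from a limit manifold to the whole manifold, and we give an embedding criterion. In Section \ref{Smain} the successive semigroups are merged into a single attracting vector field, and the three theorems follow.

\section{Self-maps of taut manifolds}\label{Sprel}

Manifolds are connected and second countable, and spaces of holomorphic maps carry the compact-open topology. We write $k_D$ for the Kobayashi distance, $f^n$ for the iterates of $f$, and $\Aut_o(D)$ for the group of automorphisms fixing $o$. Vector fields are holomorphic, and their flows are taken in real time. A {\sl generator} on $D$ is thus a vector field whose trajectories exist for all positive times. The maps of a semigroup are injective. An open set is {\sl Runge} if its holomorphic functions are locally uniform limits of holomorphic functions on the ambient manifold.

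The following facts are standard; see \cite[Chapters 2.1 and 2.3]{A}, and \cite{Wu, DG} for the last one.

\begin{proposition}\label{taut}
Let $D$ be a taut manifold.
\begin{enumerate}
\item For every manifold $P$, each sequence in $\Hol(P,D)$ has a convergent or a compactly divergent subsequence. Hence $\{f\in\Hol(P,D)\mid f(p)\in L\}$ is compact for $p\in P$ and $L\subset D$ compact. Also, Vitali's theorem holds: a sequence which converges pointwise on a non-empty open set converges in $\Hol(P,D)$.
\item $k_D$ is a distance inducing the topology of $D$. The group $\Aut(D)$ is a Lie group, closed in $\Hol(D,D)$, whose Lie algebra consists of the complete vector fields. The group $\Aut_o(D)$ is compact.
\item Closed submanifolds of $D$ are taut.
\item If $D$ is an open subset of a Stein manifold, then $D$ is Stein.
\end{enumerate}
\end{proposition}

We call a semigroup {\sl elliptic} if it is relatively compact in $\Hol(D,D)$. This is the case if it fixes a point. For an elliptic semigroup, \cite[Thm. 2.1.29]{A} and its corollaries, applied to $\phi_1$, give a closed submanifold $M\subset D$ and a holomorphic retraction $\pi\colon D\to M$ with the following properties: $\pi=\lim\phi_{n_k}$ for some integers $n_k\to\infty$; $\phi_1|_M\in\Aut(M)$; and each limit point of $\{\phi_n\}$ has the form $\gamma\circ\pi$ with $\gamma\in\Aut(M)$. These are the {\sl limit manifold} and the {\sl limit retraction} of $(\phi_t)$ (compare \cite[Section 4]{AB}).

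\begin{lemma}\label{limit}
Let $(\phi_t)$ be an elliptic semigroup on a taut manifold $D$, with limit retraction $\pi\colon D\to M$.
\begin{enumerate}
\item $\pi$ commutes with every self-map which commutes with $\phi_1$, and $\phi_t|_M\in\Aut(M)$ for all $t\geq 0$. In particular, if the generator is not complete then $\dim M<\dim D$.
\item If $K\subset D$ is compact and $U$ is a neighborhood of $M$, then $\phi_t(K)\subset U$ for all large $t$.
\item $\pi\colon D\to M$ is a submersion.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first assertion holds because $\pi=\lim\phi_{n_k}$. Thus $\phi_t(M)\subset M$, and $\phi_t|_M$ is invertible since $\phi_t\circ\phi_{n-t}=\phi_{n-t}\circ\phi_t=\phi_n$ for integers $n\geq t$.

(2) Splitting $t$ into its integer and fractional parts, we see that all limit points of $\phi_t$ as $t\to\infty$ have image $M$. The claim follows by relative compactness.

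(3) The map $\pi$ is a submersion near $M$. Now use (2) and $\pi=(\phi_t|_M)^{-1}\circ\pi\circ\phi_t$.
\end{proof}

We shall treat two settings at the same time. In the {\sl based setting} curves and homotopies are based, and $\So$ denotes the space of holomorphic self-maps of $D$ fixing $o$. In the {\sl free setting} there is no condition at $o$, and $\So=\Hol(D,D)$. In both, $f\sim g$ means that $f\circ u$ and $g\circ u$ are homotopic for every curve $u$. This is an equivalence relation compatible with composition. Every curve in $D$ is homotopic to a constant one exactly when $\id$ is equivalent to the constant map $o$. Composing homotopies with a retraction, we see that this property passes to holomorphic retracts (containing $o$, in the based setting).

By a theorem of Forstneri\v c \cite{F1}, the curves $R\to D$ form a complex Banach manifold for the topology of uniform convergence, with tangent space at $u$ the space of sections of $u^*TD$. The evaluation at an interior point is then a submersion, so the based curves form a submanifold. In particular, both spaces are locally path connected.

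\begin{lemma}\label{pisim}
Let $D$ be a taut manifold and let $(\phi_t)\subset\So$ be an elliptic semigroup with limit retraction $\pi$. Then $\pi\sim\id$.
\end{lemma}

\begin{proof}
A curve $u$ is homotopic to each $\phi_{n_k}\circ u$, and these curves converge uniformly to $\pi\circ u$.
\end{proof}

Finally, we shall use Siu's theorem \cite{S}: a closed Stein subvariety of a complex manifold has a Stein neighborhood. As a consequence, a holomorphic map from such a subvariety to any complex manifold extends holomorphically to a neighborhood (see \cite[Section 3.4]{F2}).

\section{Holomorphic curves}\label{Scurves}

By a {\sl nodal curve} we mean a connected complex space $A$ obtained from finitely many copies of $\D$ by identifying finitely many disjoint pairs of points to ordinary double points. A map on $A$ is holomorphic if and only if it is holomorphic on each disc. We do not know that homotopies of smooth curves converge when the curves degenerate to a nodal one. The following intermediate value property will suffice.

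\begin{lemma}\label{nodal}
Let $D$ be a taut manifold and let $h\in\So$ satisfy $h\sim\id$. Let $A$ be a nodal curve, let $r_0,\dots,r_n$ be smooth points of $A$, and put $\ev(v)=(v(r_0),\dots,v(r_n))$. Let $u\colon A\to D$ be holomorphic with $u(r_0)=o$, and let $V$ be a relatively compact open subset of $D^{n+1}$ such that
\[
\ev(u)\in V,\qquad \ev(h\circ u)\notin\overline V.
\]
Then there is a holomorphic map $v\colon A\to D$ with $\ev(v)\in\de V$. In the based setting, we can also require $v(r_0)=o$.
\end{lemma}

\begin{proof}
{\sl Step 1. Smoothing the nodes.} At each node choose coordinates $x$ and $y$ on the two branches, vanishing at the node and ranging over $\D$. We take these coordinate discs relatively compact in the discs forming $A$, with disjoint closures which miss the points $r_i$. Let $A'$ be $A$ with all the sets $\{|x|\leq1/2\}\cup\{|y|\leq1/2\}$ removed. To $A'\times\{|s|<1/4\}$ attach, for each node, the set $\{(x,y)\in\D^2\mid |xy|<1/4\}$, identifying $(x,y)$ with $(x,xy)$ where $|x|>1/2$ and with $(y,xy)$ where $|y|>1/2$. This is the usual plumbing construction. It gives a complex surface $\mathcal X$ with a holomorphic function $s$. The fiber over $0$ is $A$, and the fiber $A_s$ over $s\neq0$ is the connected Riemann surface in which each $\{xy=0\}$ is replaced by the annulus $\{xy=s\}$. Let $A^*$ be the smooth part of $A$. Using the coordinates $x$ and $y$, we regard any compact subset of $A^*$ as a subset of $A_s$ when $s$ is small.

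The set $A\cup(\{r_0\}\times\{|s|<1/4\})$ is a closed one-dimensional subvariety of $\mathcal X$ without compact components, hence it is Stein. Extend $u$ to it by the constant $o$, and then to a holomorphic map $\tilde u$ on a neighborhood. Let $R_k\subset A_{s_k}$ be the compact bordered surface left after deleting $\{|\zeta|>1-1/k\}$ from each disc. Here $k$ is large, and $s_k\neq 0$ tends to $0$ so fast that $u_k:=\tilde u|_{R_k}$ is defined. Then $u_k(r_0)=o$ and $u_k\to u$ locally uniformly on $A^*$.

By hypothesis there is a homotopy $(u_{k,t})_{0\leq t\leq1}$ from $u_k$ to $h\circ u_k$, with marked point $r_0$ in the based setting. For large $k$ the path $\ev(u_{k,t})$ starts in $V$ and ends outside $\overline V$. Let $t_k$ be the first time at which it meets $\de V$.

\smallskip
{\sl Step 2. The necks stay small.} Call one of the discs of $A$ {\sl good} if it contains a point $a\in A^*$ such that the points $u_{k,t}(a)$, for $k$ large and $t\leq t_k$, remain in a compact subset of $D$. By Proposition \ref{taut}.(1), the maps $u_{k,t}$ with $t\leq t_k$ then form a relatively compact family on every relatively compact subdomain of the disc minus its nodes. The disc containing $r_0$ is good, because $\overline V$ is compact.

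Fix a complete Riemannian distance $d$ on $D$. Consider a node whose $x$-branch lies on a good disc, and let
\[
T_k(\rho):=\{xy=s_k,\ |x|\leq\rho,\ |y|\leq\rho\}\subset R_k .
\]
We use $x$ as a coordinate on the annulus $\{xy=s_k\}=\{|s_k|<|x|<1\}$.

\smallskip
{\bf Claim:} there is a compact set $K'\subset D$ such that for each $\eta>0$ there is $\rho\in(0,1/2)$ with
\[
u_{k,t}(T_k(\rho))\subset K'\quad\text{and}\quad \diam u_{k,t}(T_k(\rho))<\eta
\]
for all large $k$ and all $t\leq t_k$.
\smallskip

Let $K_0$ be a compact set containing the values of these $u_{k,t}$ at $x=1/2$. It also contains the value of $u$ there. By tautness the set
\[
K:=\{\psi(x)\mid |x|\leq 1/2,\ \psi\in\Hol(\D,D),\ \psi(1/2)\in K_0\}
\]
is compact. Let $K':=\{z\mid d(z,K)\leq2\}$. There are $\eta_0\in(0,1)$, $c\geq1$ and finitely many closed coordinate balls such that each subset of $K'$ of diameter at most $\eta_0$ lies in one of the balls, and on each ball $d$ and the Euclidean distance agree up to a factor $c$. We may assume $\eta\leq\eta_0$.

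The two boundary circles of $T_k(\rho)$ have the same hyperbolic length in the annulus $\{|s_k|<|x|<1\}$. As $k\to\infty$ it tends to the length of $\{|x|=\rho\}$ in the punctured disc, which tends to $0$ with $\rho$. Moreover $k_D$ and $d$ are uniformly equivalent on $K'$. So we can fix $\rho$ such that, for large $k$, whenever a holomorphic map from the annulus to $D$ sends one of the two circles into $K'$, the image of that circle has diameter at most $\eta/(4c^2)$. By the continuity of $\tilde u$ at the node, we can also arrange that $\diam u_k(T_k(\rho))<\eta$ for large $k$. Put
\[
\mu_k(t):=\max\bigl\{\eta^{-1}\diam u_{k,t}(T_k(\rho)),\ d(u_{k,t}(\rho),K)\bigr\}.
\]
This is continuous in $t$, and $\mu_k(0)<1$ for large $k$ because $u_k(\rho)\to u(\rho)\in K$. It is enough to prove that $\mu_k<1$ on $[0,t_k]$ for large $k$.

If not, along a subsequence there are $\tau_k\leq t_k$ with $\mu_k(\tau_k)=1$. Then $w_k:=u_{k,\tau_k}$ maps $T_k(\rho)$ into $K'$, and hence into one of the coordinate balls, which we may take independent of $k$. In these coordinates $w_k$ has the same mean value $b_k$ on the two boundary circles, namely its constant Laurent coefficient. By the choice of $\rho$ we have $|w_k-b_k|\leq\eta/(4c)$ on both circles, and therefore on $T_k(\rho)$. It follows that
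\[
\diam w_k(T_k(\rho))\leq\eta/2 .
\]
Since the disc is good, a subsequence of $\{w_k\}$ converges on $\{0<|x|<1\}$ to a holomorphic map $\psi$ with $\psi(1/2)\in K_0$. This map sends $\{0<|x|\leq\rho\}$ into the closed coordinate ball, so it extends across $x=0$. Hence $w_k(\rho)\to\psi(\rho)\in K$. Thus $\mu_k(\tau_k)<1$ for some $k$, a contradiction. The Claim is proved.

\smallskip
{\sl Step 3. Passing to the limit.} By the Claim, applied at the point $y=\rho$, a disc attached to a good disc is good. Since $A$ is connected, all discs are good, and a subsequence of $\{u_{k,t_k}\}$ converges on $A^*$ to a holomorphic map $v$. Clearly $\ev(v)\in\de V$, and $v(r_0)=o$ in the based setting. At each node, $v$ maps $\{0<|x|\leq\rho\}\cup\{0<|y|\leq\rho\}$ to a subset of $K'$ of diameter at most $\eta$. As $\eta$ is arbitrary, $v$ extends continuously, hence holomorphically, to $A$.
\end{proof}

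We can now pass from curves to self-maps.

\begin{proposition}\label{selfmaps}
Let $D$ be a taut manifold and let $h\in\So$ satisfy $h\sim\id$. Then $h$ belongs to every compact open subset of $\So$ which contains the identity.
\end{proposition}

\begin{proof}
{\sl Step 1.} Cover $D$ by countably many open sets $B_\alpha$, each identified with the unit ball $\B^N$. The intersection of $B_\alpha$ with an affine complex line meeting it is the image of a complex geodesic $\varphi\colon\D\to B_\alpha$, that is, of a holomorphic isometry from $k_\D$ to $k_{B_\alpha}$. Adding alternately countably many discs and countably many points, we find a countable dense set $E\subset D$ containing $o$ and a countable family $\Phi$ of such geodesics with these properties:
\begin{itemize}
\item any two points of $E\cap B_\alpha$ lie on a geodesic of $B_\alpha$ belonging to $\Phi$;
\item $\varphi^{-1}(E)$ is dense in $\D$ for every $\varphi\in\Phi$.
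\end{itemize}

Suppose that $g\colon E\to D$ is a map such that
\begin{equation}\label{compat}
\text{for each $\varphi\in\Phi$ there is $\psi_\varphi\in\Hol(\D,D)$ with $g\circ\varphi=\psi_\varphi$ on $\varphi^{-1}(E)$.}
\end{equation}
We claim that $g$ extends to a holomorphic self-map of $D$. Indeed, $k_D(g(p),g(q))\leq k_{B_\alpha}(p,q)$ for $p,q\in E\cap B_\alpha$. Moreover, if $p$ is fixed and $k_{B_\alpha}(p,q)\leq\ell$, then $g(q)$ lies in the compact set
\[
\{\psi(\zeta)\mid\psi\in\Hol(\D,D),\ \psi(0)=g(p),\ k_\D(0,\zeta)\leq\ell\}.
\]
Therefore $g$ extends continuously to each $B_\alpha$, and so to a continuous map $f\colon D\to D$. By density $f\circ\varphi=\psi_\varphi$ for all $\varphi\in\Phi$. Thus in $B_\alpha$ the map $f$ is holomorphic along a dense set of complex lines. Being continuous, it is holomorphic along all of them, and hence holomorphic.

\smallskip
{\sl Step 2.} Let $G\subset\So$ be compact and open with $\id\in G$, and assume that $h\notin G$. Let $L$ be a compact neighborhood of $\{f(o)\mid f\in G\cup\{h\}\}$. The set $G':=\{f\in\So\setminus G\mid f(o)\in L\}$ is compact and contains $h$. An element of $G$ and an element of $G'$ differ at some point of $E$. By the compactness of $G\times G'$, there are distinct points $p_0=o,p_1,\dots,p_n\in E$ such that the map $e(f):=(f(p_0),\dots,f(p_n))$ takes $G$ and $G'$ to disjoint sets. Choose a relatively compact open neighborhood $V$ of $e(G)$ with $\overline V\subset L\times D^n$ and $\overline V\cap e(G')=\emptyset$. Then
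\begin{equation}\label{gap}
e(f)\notin\de V\qquad\text{for all } f\in\So.
\end{equation}

{\sl Step 3.} Consider the graph with vertex set $E\sqcup\Phi$ in which $p$ is joined to $\varphi$ when $p\in\varphi(\D)$. It is countable and connected. So it is the increasing union of finite connected subgraphs $\Gamma_j$, $j\geq 2$, containing $p_0,\dots,p_n$. We build a nodal curve $A_j$ from one disc $\Delta_p$ or $\Delta_\varphi$ for each vertex of $\Gamma_j$. For each edge $(p,\varphi)$ of $\Gamma_j$ we attach $\varphi^{-1}(p)\in\Delta_\varphi$ to a point of $\Delta_p$. The attaching points in $\Delta_p$ are chosen distinct and with modulus in $(0,1/j)$.

Let $u_j\colon A_j\to D$ be equal to $\varphi$ on $\Delta_\varphi$ and to the constant $p$ on $\Delta_p$, and let $r_i$ be the center of $\Delta_{p_i}$. Then $\ev(u_j)=e(\id)\in V$ and $\ev(h\circ u_j)=e(h)\notin\overline V$. Lemma \ref{nodal} gives holomorphic maps $v_j\colon A_j\to D$ with $\ev(v_j)\in\de V$, and with $v_j(r_0)=o$ in the based setting.

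Since $v_j(r_0)\in L$, the restrictions of the $v_j$ to $\Delta_o$ form a relatively compact sequence in $\Hol(\D,D)$. By tautness this property passes along each edge, so it holds at all vertices. After a diagonal extraction, the restrictions to $\Delta_p$ and $\Delta_\varphi$ converge to holomorphic maps $\psi_p$ and $\psi_\varphi$, for all $p$ and $\varphi$. The attaching points in $\Delta_p$ tend to $0$, so $\psi_\varphi(\varphi^{-1}(p))=\psi_p(0)$ for every edge. In other words, $g(p):=\psi_p(0)$ satisfies \eqref{compat}. Its extension $f$ belongs to $\So$, and $e(f)=\lim\ev(v_j)\in\de V$. This contradicts \eqref{gap}.
\end{proof}

\section{Semigroups}\label{Ssemi}

In this section we obtain generators from self-maps close to the identity. The arguments adapt H. Cartan's construction of one-parameter groups of automorphisms (see \cite[Chapter 9]{N}) and the product formulas of \cite{RS}. For abstract topological semigroups, results of this kind go back to Mostert and Shields \cite{MS}.

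Given $f_k\in\Hol(D,D)$, positive numbers $\eps_k\to0$ and a vector field $X$, we write $f_k=\id+\eps_kX+o(\eps_k)$ if $f_k\to\id$ and $(f_k-\id)/\eps_k\to X$ locally uniformly in every chart.

\begin{lemma}\label{cone}
Let $D$ be a taut manifold. If $f_k=\id+\eps_kX+o(\eps_k)$ with $f_k\in\Hol(D,D)$, then $X$ is a generator. The generators on $D$ form a closed convex cone.
\end{lemma}

\begin{proof}
Let $\psi_t$ be the local flow of $X$. By the convergence of Euler's method, $f_k^{\lfloor t/\eps_k\rfloor}(z)\to\psi_t(z)$ whenever the right hand side is defined. Choose $T>0$ such that $\psi_T$ is defined on a non-empty open set. By Vitali's theorem, for $t\in[0,T]$ the maps $f_k^{\lfloor t/\eps_k\rfloor}$ converge to some $\phi_t\in\Hol(D,D)$, and $\phi_t$ depends continuously on $t$. We have $\phi_t=\psi_t$ wherever $\psi_t$ is defined. Since $f_k\to\id$, we also have $\phi_{s+t}=\phi_s\circ\phi_t$ for $s+t\leq T$. Hence for each $z\in D$ the continuous path $t\mapsto\phi_t(z)$ has right derivative $X(\phi_t(z))$, and so it is a trajectory of $X$ on $[0,T]$. As $T$ does not depend on $z$, the field $X$ is a generator.

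Positive multiples of generators are generators. For a sum $X+Y$, apply the first part to the composition of the time $1/k$ maps of $X$ and $Y$. For a locally uniform limit of generators $X_k$, apply it to the time $1/k$ map of $X_k$.
\end{proof}

\begin{proposition}\label{generator}
Let $D$ be a taut manifold and let $G\subset\So$ be a compact group of automorphisms which is not open in $\So$. Then there is a generator $X$ on $D$ which does not belong to the Lie algebra of $G$. In the based setting, $X$ can be chosen with $X(o)=0$.
\end{proposition}

\begin{proof}
Fix concentric closed balls $B\subsetneq B'$ in a chart. For $f\in\Hol(D,D)$ let $\nu(f):=\max_B|f-\id|$ if $f(B)\subset B'$, and $\nu(f):=+\infty$ otherwise. The function $\nu$ is lower semicontinuous, and by Vitali's theorem $\nu(f_k)\to0$ if and only if $f_k\to\id$.

By hypothesis some sequence $f_k\in\So\setminus G$ converges to an element of $G$. Composing $f_k$ with a suitable element of $G$, we may assume that
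\begin{equation}\label{minimal}
\eps_k:=\nu(f_k)\leq\nu(g\circ f_k)\qquad\text{for all }g\in G.
\end{equation}
Then $\eps_k>0$ and $\eps_k\to0$.

We claim that $(f_k-\id)/\eps_k$ is locally bounded in every chart. Let $Q\subsetneq Q'$ be concentric closed balls in a chart. There is $\delta>0$ such that every $f$ with $\nu(f)\leq\delta$ maps $Q$ into $Q'$ and $Q'$ into the chart, with $\|df-I\|\leq1/2$ on $Q'$. We take $\delta$ so small that the same holds for $B,B'$, and smaller than the difference of the radii of $B'$ and $B$. Suppose that $\eps_k\leq\delta$ and $\nu(f_k^j)\leq\delta$ for all $j<m$. Integrating $df_k^j-I$ along the segment from $z$ to $f_k(z)$ and summing over $0\leq j<m$, we get
\begin{equation}\label{cartan}
\bigl|f_k^m(z)-z-m(f_k(z)-z)\bigr|\leq\frac m2\,|f_k(z)-z|
\end{equation}
on $B$ and on $Q$, in the respective coordinates. By induction, \eqref{cartan} on $B$ gives $\nu(f_k^m)\leq\frac32m\eps_k\leq\delta$ for all $m\leq m_k:=\lfloor2\delta/(3\eps_k)\rfloor$. Then \eqref{cartan} on $Q$, with $m=m_k$, gives $|f_k-\id|\leq(2/m_k)\,\diam Q'=O(\eps_k)$ on $Q$. This proves the claim.

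By Montel's theorem, along a subsequence $f_k=\id+\eps_kX+o(\eps_k)$ for some vector field $X$ on $D$. It is a generator by Lemma \ref{cone}, and it vanishes at $o$ in the based setting. If $X$ were in the Lie algebra of $G$, we would have $\nu(\exp(-\eps_kX)\circ f_k)=o(\eps_k)$, against \eqref{minimal}.
\end{proof}

\begin{corollary}\label{reduce}
Let $(D,o)$ be a pointed taut manifold which is not rigid. Then there is a semigroup on $D$ which fixes $o$, commutes with $\Aut_o(D)$, and has a limit manifold of dimension less than $\dim D$.
\end{corollary}

\begin{proof}
By Proposition \ref{selfmaps}, the compact group $G=\Aut_o(D)$ is not open in $\So$. Proposition \ref{generator} gives a generator $X$ with $X(o)=0$ which is not complete. By Lemma \ref{limit}.(1) the differential at $o$ of its limit retraction is singular. Since $\det d(\phi_t)_o=\exp(t\operatorname{tr}dX_o)$, this forces $\Re\operatorname{tr}dX_o<0$. By Lemma \ref{cone} the average $\int_Gg_*X\,dg$ with respect to the normalized Haar measure is a generator. It is $G$-invariant, it vanishes at $o$, and its linear part there has the same trace as that of $X$. Hence its limit retraction has singular differential at $o$.
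\end{proof}

\section{Flows on Stein manifolds}\label{Sstein}

For a compact subset $K$ of a Stein manifold $\Omega$, we denote by $\widehat K$ its $\Ol(\Omega)$-convex hull. The next lemma is an elementary instance of the Docquier--Grauert principle \cite{DG}, which plays the corresponding role in \cite{ABW}.

\begin{lemma}\label{hull}
Let $\psi_t$ be the local flow of a vector field on a Stein manifold $\Omega$, let $K\subset\Omega$ be compact and let $T>0$. If $\psi_T$ is defined on $K$, then it is defined on $\widehat K$, and $\psi_T(\widehat K)=\widehat{\psi_T(K)}$.
\end{lemma}

\begin{proof}
The lifetime of a trajectory is a lower semicontinuous function of the initial point, so it attains a minimum $s\in(0,+\infty]$ on $\widehat K$. For $t<s$ the map $\psi_t$ is holomorphic near $\widehat K$. By the Oka--Weil theorem, a function holomorphic near $\widehat K$ has the same maximum modulus on $\widehat K$ as on $K$. Hence $\psi_t(\widehat K)\subset\widehat{\psi_t(K)}$ for $t<s$. If $s\leq T$, a trajectory of lifetime $s$ would remain in the hull of the compact set $\bigcup_{0\leq t\leq T}\psi_t(K)$, which is impossible. So $s>T$ and $\psi_T(\widehat K)\subset\widehat{\psi_T(K)}$. The same argument, applied to $\psi_T(K)$ and the opposite field, gives the reverse inclusion.
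\end{proof}

\begin{proposition}\label{stein}
Let $(\phi_t)$ be an elliptic semigroup on a taut manifold $D$. If its limit manifold $M$ is Stein, then $D$ is Stein.
\end{proposition}

\begin{proof}
Let $X$ be the generator, let $U\subset D$ be a Stein neighborhood of $M$, and put
\[
W:=\{z\in U\mid\phi_t(z)\in U\text{ for all }t\geq0\}.
\]
Then $M\subset W$ and $\phi_t(W)\subset W$. By Lemma \ref{limit}.(2), $W$ is open and connected, and each compact subset of $D$ is mapped into $W$ by $\phi_t$ for large $t$. By Lemma \ref{hull}, applied to $X$ on $U$, the set $W$ contains the $\Ol(U)$-hull of each of its compact subsets. So $W$ is Stein.

The set $\phi_1(W)$ is the domain of the time one map of the field $-X$ on the manifold $W$. By Lemma \ref{hull} again, it contains the $\Ol(W)$-hull of each of its compact subsets, and so it is Runge in $W$. As in \cite{ArB}, form the direct limit $\Omega$ of the sequence
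\[
W\xrightarrow{\ \phi_1\ }W\xrightarrow{\ \phi_1\ }W\xrightarrow{\ \phi_1\ }\cdots .
\]
It is an increasing union of Stein manifolds, each Runge in the next, and therefore it is Stein. Sending $z\in D$ to the point $\phi_n(z)$ of the $n$-th copy of $W$, for any large $n$, defines an injective holomorphic map $D\to\Omega$. Thus $D$ is biholomorphic to an open subset of $\Omega$, and Proposition \ref{taut}.(4) applies.
\end{proof}

The embedding into $\C^N$ depends on the Anders\'en--Lempert theorem \cite{AL}, in the following form due to Forstneri\v c and Rosay (\cite[Thm. 2.1]{FR}, \cite[Section 4.12]{F2}).

\begin{theorem}\label{FR}
Let $K\subset\C^N$ be compact, $N\geq2$. Let $(\Theta_\tau)_{0\leq\tau\leq1}$ be a smooth isotopy of injective holomorphic maps from a neighborhood of $K$ to $\C^N$, with $\Theta_0=\id$ and $\Theta_\tau(K)$ polynomially convex for all $\tau$. Then $\Theta_1$ is a uniform limit on $K$ of automorphisms of $\C^N$.
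\end{theorem}

\begin{definition}
Let $D$ be a Stein manifold. A {\sl convex chart} is a Runge open set $U\subset D$ with a biholomorphism $\iota$ onto a convex domain of $\C^N$. A compact set $K\subset D$ can be {\sl steered into} $U$ if there is a finite composition $\Psi$ of flow maps of vector fields on $D$, defined near $K$, such that $\Psi(K)\subset U$. The fields need not be generators.
\end{definition}

Every point $q\in D$ lies in a convex chart. Indeed, take a holomorphic map $z\colon D\to\C^N$ giving coordinates centered at $q$, and the component of $\{|z|<\eps\}$ containing $q$, for small $\eps$. It is Runge, being a component of a sublevel set of a plurisubharmonic function on a Stein manifold.

The limiting procedure in the next proof is the usual one; compare \cite[Thm. 3.4]{ABW}.

\begin{proposition}\label{embed}
Let $D$ be a Stein manifold of dimension $N$ and let $U$ be a convex chart. If every compact subset of $D$ can be steered into $U$, then $D$ is diffeomorphic to $\R^{2N}$ and biholomorphic to a Runge domain of $\C^N$.
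\end{proposition}

\begin{proof}
Cutting off the vector fields, we see that each compact set is mapped into $U$ by a diffeomorphism of $D$. So each compact set lies in an open set diffeomorphic to $\R^{2N}$. By the Brown--Stallings theorem (see \cite{Mi}), such a manifold is diffeomorphic to $\R^{2N}$. For $N=1$ the uniformization theorem finishes the proof, so let $N\geq2$.

We choose inductively $\Ol(D)$-convex compact sets $K_j$ exhausting $D$, maps $\Psi_j$ steering $K_j$ into $U$, and compact sets $C_j\subset U$ containing $\Psi_j(K_j)$ with $\iota(C_j)$ convex. Following the flows one after the other gives a piecewise smooth isotopy $\Psi_j^\tau$ from $\id$ to $\Psi_j$ near $K_j$. We require that the interior of $K_{j+1}$ contain $C_j$ and all the sets $\Psi_j^\tau(K_j)$. Put $F_j:=\iota\circ\Psi_j$. By Lemma \ref{hull}, $\Psi_j$ maps $\Ol(D)$-convex compact subsets of $K_j$ to $\Ol(D)$-convex, hence $\Ol(U)$-convex, sets. So $F_j$ maps them to polynomially convex sets.

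Write $F\leadsto F'$ on a compact set if $F'$ is a uniform limit there of maps $\alpha\circ F$ with $\alpha\in\Aut(\C^N)$. This relation is transitive. The sets $F_{j+1}(\Psi_j^\tau(K_j))$ are polynomially convex, so Theorem \ref{FR}, applied to each smooth piece of the isotopy, gives
\[
F_{j+1}\leadsto F_{j+1}\circ\Psi_j\quad\text{on }K_j.
\]
Next let $\Lambda:=F_{j+1}\circ\iota^{-1}$ near $\iota(C_j)$. Up to translations, $0\in\iota(C_j)$ and $\Lambda(0)=0$. The maps $\tau^{-1}\Lambda(\tau z)$ form a smooth isotopy between $\Lambda$ and its linear part. Since $U$ is Stein and Runge, the sets $\iota^{-1}(\tau\,\iota(C_j))$ are $\Ol(D)$-convex. Thus the images of $\iota(C_j)$ along this isotopy are polynomially convex, and $F_{j+1}\leadsto\iota$ on $C_j$. Composing with $\Psi_j$ and using transitivity, we obtain
\begin{equation}\label{step}
F_{j+1}\leadsto F_j\quad\text{on }K_j .
\end{equation}

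Fix a proper holomorphic embedding $\sigma\colon D\to\C^l$. We define maps $H_j=\alpha_j\circ F_j$, with $\alpha_j\in\Aut(\C^N)$, starting from $H_1=F_1$ and $\delta_0=1$. Given $H_j$, the Oka--Weil theorem provides a polynomial map $P_j$ with $|P_j\circ H_j-\sigma|<1/j$ on $K_j$. Choose $\delta_j\in(0,\delta_{j-1}/2)$ such that this inequality persists for all maps within $2\delta_j$ of $H_j$ on $K_j$. By \eqref{step} we can take $H_{j+1}$ within $\delta_j$ of $H_j$ on $K_j$. Then $H_j$ converges to a holomorphic map $H\colon D\to\C^N$, and $P_j\circ H\to\sigma$ locally uniformly. Hence $H$ is injective. Every holomorphic function on $D$ is a limit of polynomials in $\sigma$, and so of polynomials in $H$. Therefore $H(D)$ is Runge.
\end{proof}

\section{The mapping theorem}\label{Smain}

We begin with the construction of the core.

\begin{proof}[Proof of Theorem \ref{core}]
Apply Corollary \ref{reduce} repeatedly. The dimension drops at each step, so we obtain a chain of limit manifolds $D=M_0\supset\dots\supset M_m=:C$ with $m\leq N$ and $(C,o)$ rigid. By Lemma \ref{pisim}, the inclusion $M_j\to M_{j-1}$ and the limit retraction form a weak homotopy equivalence. Hence $(D,o)$ is equivalent to $(C,o)$. If $f$ and $g$ form a weak homotopy equivalence between two rigid manifolds, then $g\circ f$ and $f\circ g$ are automorphisms, so $f$ is a biholomorphism. This proves uniqueness. If $D$ is Stein, so is its closed submanifold $C$. The converse follows by applying Proposition \ref{stein} $m$ times.
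\end{proof}

In particular, a holomorphically simply connected taut manifold has a point as its core, and so it is Stein.

We say that a vector field $Z$ is {\sl attracting} if $Z(o)=0$ and all eigenvalues of $dZ_o$ have negative real part. Its {\sl basin} is the open set of points whose trajectories exist for all $t\geq0$ and tend to $o$. The convergence is uniform on compact subsets of the basin.

\begin{proposition}\label{attract}
Let $(D,o)$ be a holomorphically simply connected taut manifold. Then every compact set $K\subset D$ lies in the basin of an $\Aut_o(D)$-invariant attracting vector field on $D$.
\end{proposition}

\begin{proof}
We argue by induction on the dimension, the case of a point being trivial. If $\dim D>0$ then $D$ is not rigid. Let $(\phi_t)$ be the semigroup given by Corollary \ref{reduce}, with generator $X$ and limit retraction $\pi=\lim\phi_{n_k}\colon D\to M$. The group $\Aut_o(D)$ commutes with $\pi$, and so it acts on $M$ by elements of $\Aut_o(M)$. The retract $(M,o)$ is holomorphically simply connected. Hence $\pi(K)$ lies in the basin of an $\Aut_o(M)$-invariant attracting field $Y$ on $M$. Let $\psi_t$ be its flow.

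Since $D$ is Stein and $\pi$ is a submersion, the bundle map $d\pi\colon TD\to\pi^*TM$ has a holomorphic right inverse. Applying it to $Y\circ\pi$ and averaging over $\Aut_o(D)$, we obtain an invariant field $\widetilde Y$ on $D$ with
\[
d\pi(\widetilde Y)=Y\circ\pi,\qquad\widetilde Y=0\ \text{ on }\pi^{-1}(o).
\]
We show that $Z:=X+\eps\widetilde Y$ works for small $\eps>0$. Let $\chi_t$ be its flow. The field $Y$ is invariant under $\phi_t|_M\in\Aut_o(M)$, so it commutes with $X|_M$. Therefore
\begin{equation}\label{proj}
\pi\circ\chi_t=\phi_t\circ\psi_{\eps t}\circ\pi\ \text{ where $\chi_t$ is defined},\qquad \chi_t=\phi_t\ \text{ on }\pi^{-1}(o).
\end{equation}
On $\ker d\pi_o$ the linear map $d(\chi_t)_o$ agrees with $d(\phi_t)_o$, and so it tends to $0$ along $t=n_k$. On the quotient $T_oM$ it induces $d(\phi_t)_o\circ d(\psi_{\eps t})_o$, which tends to $0$ because $\Aut_o(M)$ is compact. Thus $Z$ is attracting.

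The set
\[
Q:=\Aut_o(M)\cdot\Bigl(\{o\}\cup\bigcup_{t\geq0}\psi_t(\pi(K))\Bigr)
\]
is compact and independent of $\eps$. The maps $\phi_t\circ\psi_{\eps t}$ send $Q$ into itself and tend to $o$ on $Q$ as $t\to\infty$. Let $L$ be a compact neighborhood of $K\cup Q$ in $D$, and let $L':=L\cap\pi^{-1}(Q)$, so that $K\subset L'$. Since $\pi(L')\subset Q$, there is $n=n_k\geq 1$ such that $\phi_n(L')$ lies in the interior of $L$. For small $\eps$ the map $\chi_n$ is then defined on $L'$ and sends it into $L$. By \eqref{proj} we get $\chi_n(L')\subset L'$. Hence the trajectory of a point of $L'$ exists for all $t\geq0$ and is relatively compact. Its $\omega$-limit set $\omega$ is compact, non-empty, and satisfies $\chi_t(\omega)=\omega$. By \eqref{proj} it lies in $\pi^{-1}(o)$, and so $\phi_{n_k}(\omega)=\omega$ for all $k$. In the limit $\omega=\pi(\omega)=\{o\}$. Thus $L'$ lies in the basin of $Z$.
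\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (1) holds then the core is a point, and Theorem \ref{core} gives (2). Conversely, (2) implies (1) by Lemma \ref{pisim}. If (3) holds, the image of a based curve $u$ lies in one of the spirallike sets. There $e^{-tA}u$, with $t\in[0,+\infty]$, is a homotopy to the constant curve. So (3) implies (1).

Assume (1), and let $K\subset D$ be compact. We know that $D$ is Stein, and by Proposition \ref{attract} the set $K$ lies in the basin of an attracting field $Z$. Since $D$ is Stein, there is a finite-dimensional space of vector fields vanishing at $o$ and realizing every linear part. Adding to $Z$ a small element of this space keeps $Z$ attracting and keeps $K$ in the basin. So we may assume that the eigenvalues of $dZ_o$ are distinct and non-resonant. By Poincar\'e's linearization theorem there is a chart $\kappa$ centered at $o$ in which the flow $\chi_t$ of $Z$ satisfies
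\[
\kappa\circ\chi_t=e^{-tA}\kappa ,
\]
where $A$ is diagonal and its eigenvalues have positive real part. The formula $\kappa=e^{tA}\kappa\circ\chi_t$, for large $t$, extends $\kappa$ to an injective holomorphic map on the whole basin. Let $O$ be an open neighborhood of $K\cup\{o\}$ which is relatively compact in the basin. Then $\bigcup_{t\geq0}\chi_t(O)$ is a connected open set, relatively compact in the basin, and $\kappa$ maps it onto a bounded spirallike domain. Every compact set thus lies in a relatively compact open set of the required kind, and (3) follows.

Finally, by Proposition \ref{attract} every compact set can be steered into a fixed convex chart around $o$. Proposition \ref{embed} gives the remaining assertions.
\end{proof}

Without a base point the chain of limit manifolds may stop at a non-elliptic semigroup. In a strongly pseudoconvex domain, a boundary point then takes the place of $o$.

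\begin{proof}[Proof of Theorem \ref{spc}]
The domain $D$ is Stein and taut. We work in the free setting. Let $M$ be a holomorphic retract of $D$ of positive dimension, and let $G$ be the identity component of $\Aut(M)$. If $G$ is not compact, it contains a closed subgroup isomorphic to $\R$, and so $M$ carries a non-elliptic semigroup. If $G$ is compact, then it is not open in $\Hol(M,M)$, by Proposition \ref{selfmaps} applied to a constant map $h$. Proposition \ref{generator} then gives a generator on $M$ which is not complete. Its semigroup is either non-elliptic or has a limit manifold of smaller dimension. Starting from $D$, we thus obtain a chain of limit manifolds $D=M_0\supset\dots\supset M_m$ in which $M_m$ is a point or carries a non-elliptic semigroup. By Cartan's Theorem B, we extend all the generators involved to vector fields on $D$.

We claim that there is a convex chart $U\subset D$ into which every compact subset of $M_m$ can be steered. This is clear if $M_m$ is a point. Otherwise, the non-elliptic semigroup contains a compactly divergent sequence $\{\phi_{t_k}\}$. By Montel's theorem in the ambient Stein manifold, a subsequence converges to a holomorphic map $M_m\to\de D$. By strong pseudoconvexity this map is a constant $p$. Choose a holomorphic map $z$ from the ambient manifold to $\C^N$ giving coordinates centered at $p$ in which $D$ is strongly convex near $p$. This is possible because the condition involves only the $2$-jet of $z$ at $p$. Let $U'$ be the component of $\{|z|<\eps\}$ containing $p$. For small $\eps$, the map $z$ takes $U:=U'\cap D$ biholomorphically onto a convex domain. Being a component of $\{|z|<\eps\}\cap D$, the set $U$ is Runge in $D$. Each compact subset of $M_m$ is mapped into $U$ by some $\phi_{t_k}$, and the claim follows.

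Suppose now that all compact subsets of $M_j$ can be steered into $U$, and let $K\subset M_{j-1}$ be compact. Let $\pi\colon M_{j-1}\to M_j$ be the limit retraction. A map steering $\pi(K)$ into $U$ does the same for a neighborhood of $\pi(K)$ in $D$, and some element of the semigroup on $M_{j-1}$ sends $K$ into this neighborhood. By descending induction, every compact subset of $D$ can be steered into $U$. We conclude by Proposition \ref{embed}.
\end{proof}

We end with three examples showing the role of the hypotheses.

\begin{example}
Ramanujam's surface \cite{Ra} is a smooth contractible affine surface which is not homeomorphic to $\R^4$. Its intersection with a large ball is a strongly pseudoconvex domain diffeomorphic to it. By Theorem \ref{spc}, this contractible domain contains a curve which cannot be contracted through holomorphic curves.
\end{example}

\begin{example}
The group $SL_2(\C)$ is simply connected, so by the Oka--Grauert principle (see \cite{F2}) every curve in it is homotopic to a constant one. Translating each curve of the homotopy, we can also keep a base point fixed. Since $SL_2(\C)$ is not contractible, tautness is needed in Theorem \ref{main}. Now let
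\[
D:=\{(z,w)\in\C\times SL_2(\C)\mid\Re z>\|w\|^2\},
\]
where $\|\cdot\|$ is the Euclidean norm of $\C^4$. This is a closed submanifold of a domain biholomorphic to $\B^5$, so it is taut. Every curve $(u_1,u_2)$ in $D$ is freely homotopic to a constant one: add a large positive number to $u_1$, then contract $u_2$, and finally contract $u_1$ linearly. But $D$ has the homotopy type of $S^3$. So the base point is needed in Theorem \ref{main}, and Theorem \ref{spc} does not extend to all taut Stein manifolds.
\end{example}

\begin{example}
Let $\lambda(z):=|z|^{1/2}+|z-\frac12|^{1/2}$ and
\[
D:=\{(z,w)\in\D\times\C\mid|w|<e^{-\lambda(z)}\}.
\]
This domain is bounded and hyperconvex, hence taut. The homotopies $(z,tw)$ and $(tz,0)$ show that $(D,0)$ is holomorphically simply connected. We claim that every generator $X=(X_1,X_2)$ on $D$ has $X_1\equiv0$.

By Lemma \ref{cone}, averaging $X$ over the rotations of $w$ gives a generator $(a(z),b(z)w)$, where $a(z)=X_1(z,0)$. Its flow has the form $(\psi_t(z),e^{\beta_t(z)}w)$ and preserves $D$, so
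\[
\lambda(\psi_t(z))-\lambda(z)\leq-\Re\beta_t(z)=O(t).
\]
Because of the square roots in $\lambda$, this forces $a(0)=a(\frac12)=0$. Thus the self-maps $\psi_t$ of $\D$ have two fixed points, and $a\equiv0$. Now let $(\phi_t)$ be the flow of $X$, and let $|w|$ be so small that $\D\times\{w\}\subset D$. Apply the Schwarz--Pick lemma to the first component of $\phi_t(\cdot,w)$ and differentiate at $t=0$. We find that
\[
\frac{\de X_1}{\de z}(z,w)+\frac{2\bar z}{1-|z|^2}\,X_1(z,w)
\]
has non-positive real part. This expression is holomorphic in $w$ and vanishes for $w=0$, so it vanishes for all small $w$. Differentiating it in $\bar z$ gives $X_1\equiv0$.

Hence no semigroup attracts $D$ to a point, and $D$ is not biholomorphic to a spirallike domain. Both the chain in (2) and the union in (3) of Theorem \ref{main} are therefore unavoidable.
\end{example}

\end{document}
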